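\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{statement}[theorem]{Statement}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\seq}[1]{\langle #1 \rangle}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\WKL}{\mathsf{WKL}_0}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\TS}{\mathsf{TS}}
\newcommand{\SH}{\mathsf{SH}}
\newcommand{\LP}{\mathsf{LP}}
\newcommand{\DOM}{\mathsf{DOM}}
\newcommand{\ISig}{\mathsf{I}\Sigma^0}
\newcommand{\BSig}{\mathsf{B}\Sigma^0}
\newcommand{\sL}{\mathrm{L}}
\newcommand{\sR}{\mathrm{R}}
\newcommand{\cA}{\mathcal{A}}
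\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{On the collapse of the thin set hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The thin set theorem $\TS^n_k$ says that every $k$-coloring of the $n$-element subsets of $\N$ omits a color on some infinite set. It is known to be equivalent to $\ACA$ exactly when $k$ is at most the Catalan number $c_n$. We show that the hierarchy of these theorems collapses a second time, strictly below $\ACA$, in both the exponent and the number of colors. Over $\RCA$, the single statement $\TS^5_{15}$ implies every thin set theorem, of any exponent, that does not imply $\ACA$. The same holds for all Ramsey-like statements given by finitely many forbidden patterns. Over $\WKL$ we determine how far the collapse extends: for $n \geq 4$, the statement $\TS^n_k$ is equivalent to $\TS^4_6$ if and only if $c_n < k \leq s_n$, where $s_n$ is the little Schr\"oder number. The resulting system is also axiomatized by $\TS^3_3$ and the existence of dominating functions. From $s_n$ on, each added color gives a strictly weaker theorem.
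\end{abstract}

\maketitle

\section{Introduction}

Many combinatorial theorems come in families indexed by a dimension and a number of colors, and a first question about their logical strength is which of these parameters matter. For Ramsey's theorem $\RT^n_k$ the answer is classical. Over the base system $\RCA$ of reverse mathematics the number of colors $k \geq 2$ is irrelevant, and by work of Jockusch~\cite{Jockusch} all exponents $n \geq 3$ give the system $\ACA$. The exponent stops mattering for a simple reason: one application of $\RT^3_2$ yields a Turing jump, and finitely many jumps solve any instance. In this article we find a collapse of the same kind among theorems that cannot produce a jump. Our reference for the subsystems of second-order arithmetic is Simpson~\cite{Simpson}.

\begin{statement}[$\TS^n_k$]
Let $n,k \geq 2$. For every $f \colon [\N]^n \to k$ there is an infinite set $H$ such that $f$ omits some color on $[H]^n$.
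\end{statement}

The version with infinitely many colors is due to Friedman and was studied in~\cite{CGHJ}. J.~Miller asked for the strength of the finite versions (see~\cite{Montalban} and~\cite[Section 5]{DDHMS}). Merging colors shows that they form a chain
\[
\RT^n_2 = \TS^n_2 \rightarrow \TS^n_3 \rightarrow \TS^n_4 \rightarrow \cdots.
\]
Dorais, Dzhafarov, Hirst, Mileti, and Shafer~\cite{DDHMS} showed that $\TS^{n+2}_{2^n}$ still implies $\ACA$, whereas Wang~\cite{Wang} showed that each chain eventually drops below $\ACA$. Under Weihrauch reducibility every step of every chain is strict; this was proved for singletons in~\cite[Theorem 5.27]{DDHMS} and in general by Hirschfeldt and Jockusch~\cite{HJ}. Over $\RCA$, Patey~\cite{Patey-weakness} proved that every step is strict when $n = 2$, and that each chain has infinitely many strict steps.

Two sequences govern what happens in general. Let $c_n$ be the number of binary plane trees with $n$ leaves, and let $s_n$ be the number of plane trees with $n$ leaves in which each internal vertex has at least two children. These are the Catalan and the little Schr\"oder numbers:
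\[
\begin{array}{c|cccccccc}
n & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8\\ \hline
c_n & 1 & 1 & 2 & 5 & 14 & 42 & 132 & 429\\
s_n & 1 & 1 & 3 & 11 & 45 & 197 & 903 & 4279
\end{array}
\]

The work closest to ours is that of Cholak and Patey~\cite{CP}, who proved that $\TS^n_k$ admits cone avoidance if and only if $k > c_n$. Together with the cone avoidance basis theorem~\cite{JS}, this shows that for $k > c_n$ the theory $\WKL + \TS^n_k$ has an $\omega$-model not containing $\emptyset'$. Patey~\cite{Patey-like} extended the analysis to Ramsey-like statements, and found a maximal cone avoiding one for each fixed exponent and number of colors. For us, a \emph{Ramsey-like statement} is given by $n$, $k$, and a finite set $W$ of $k$-colorings of the $n$-element subsets of finite linear orders. It says that for every $f \colon [\N]^n \to k$ there is an infinite set containing no order-preserving copy of a member of $W$.

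Our first theorem says that one statement is maximal for all exponents at once.

\begin{theorem}\label{T:collapse}
The following hold over $\RCA$.
\begin{enumerate}
\item $\TS^5_{15}$ implies $\TS^n_k$ for all $n \geq 2$ and $k > c_n$.
\item If $n \geq 5$ and $c_n < k \leq c_n + (n-4)c_{n-4}$, then $\TS^n_k$ is equivalent to $\TS^5_{15}$.
\item Every Ramsey-like statement either implies $\ACA$ or follows from $\TS^5_{15}$.
\end{enumerate}
\end{theorem}

So there is a strongest Ramsey-like statement below $\ACA$. It is equivalent, for example, to each of $\TS^6_{43}$, $\TS^6_{44}$, and $\TS^7_{138}$. With Weak K\"onig's Lemma available, the collapse begins one exponent earlier and covers a much longer range of colors. It then has a description in terms of the following principle, studied in~\cite{HJS,HRSZ}.

\begin{statement}[$\DOM$]
For every set $Z$ there is a function that eventually dominates every total $Z$-computable function.
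\end{statement}

\begin{theorem}\label{T:plateau}
If $n \geq 4$ and $c_n < k \leq s_n$, then $\WKL \vdash \TS^n_k \leftrightarrow (\TS^3_3 + \DOM)$.
\end{theorem}

Both ends of this range are sharp, as part of the following classification.

\begin{theorem}\label{T:classification}
Let $2 \leq n \leq m$ and $j,k \geq 2$, and if $n < m$ assume that $(n,k) \neq (3,3)$. Then $\WKL \vdash \TS^n_k \rightarrow \TS^m_j$ if and only if one of the following holds:
\begin{enumerate}
\item $k \leq c_n$;
\item $k \leq s_n$ and $j > c_m$;
\item $n = m$ and $k \leq j$.
\end{enumerate}
In all other cases the implication fails in an $\omega$-model of $\WKL$.
\end{theorem}

Taking $m = n$, we obtain a complete account of how the number of colors affects the strength of $\TS^n_k$ over $\WKL$, for every exponent. For quadruples, for instance,
\[
\TS^4_2 \equiv \cdots \equiv \TS^4_5 \;>\; \TS^4_6 \equiv \cdots \equiv \TS^4_{11} \;>\; \TS^4_{12} \;>\; \TS^4_{13} \;>\; \cdots.
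\]
We do not settle the excluded case of $\TS^3_3$, nor whether $\WKL$ can be replaced by $\RCA$ in Theorem~\ref{T:plateau}.

The proofs use the failure of arithmetical comprehension as a resource. An injection without a range arranges every finite set as the leaves of a binary tree, and $\TS^n_{c_n+1}$ then says that a coloring can be made to depend only on the shape of this tree (Section~\ref{S:shapes}). In Section~\ref{S:collapse} we remove the dependence of a coloring on the vertices of the tree one at a time. Each step compares only five points, however large the tree is. In Section~\ref{S:counting} we show that the failure of $\TS^3_3$ or of $\DOM$ produces at least $s_n$ unavoidable colors, and in Section~\ref{S:domination} we deduce Theorem~\ref{T:plateau}. The separating models are built in Section~\ref{S:models}.

Exponents, and the numbers of colors in statements $\TS^n_k$, are always standard. Formulas may have set parameters. For finite sets, $A < B$ means $\max A < \min B$. We apply partition theorems to colorings of $[X]^n$, for infinite $X$, by enumerating $X$.

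\section{Shapes and unavoidable colors}\label{S:shapes}

In Sections~\ref{S:shapes}--\ref{S:domination} we reason in $\RCA$ and assume that $\ACA$ fails. This loses nothing when deriving $\DOM$ or a thin set theorem, since $\ACA$ proves these. Fix an injection $h \colon \N \to \N$ whose range does not exist~\cite[Lemma III.1.3]{Simpson}. By $\Sigma^0_1$ induction, $h(t)$ tends to infinity with $t$.

For $x < y$, let $x \wedge y$ be the $t \in (x,y]$ for which $h(t)$ is least. The \emph{points} of a set $X$ are its elements, and its \emph{nodes} are the numbers $x \wedge y$ with $x < y$ in $X$. Every node of a finite set comes from two consecutive points. The \emph{left side} and \emph{right side} of a number $p > 0$ are the intervals
\[
\{x < p : x \wedge p = p\} \quad\text{and}\quad \{y \geq p : (p-1) \wedge y = p\}.
\]
Thus $x \wedge y = p$ if and only if $x$ is in the left side of $p$ and $y$ is in the right side. Put $\hat h(w) = 1 + \max\{h(t) : t \leq w+1\}$. Then
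\begin{equation}\label{E:level}
h(p) < \hat h(\min J) \quad\text{for each side $J$ of $p$},
\end{equation}
since $p = \min J$ for the right side and $h(p) \leq h(\min J + 1)$ for the left.

We write $A * B$ for $A \cup B$ when $A$ and $B$ are nonempty finite subsets of the left and right sides of the same number $p$; using the notation asserts that this is so. Every finite $D$ with at least two points is uniquely of this form, with $p = \min D \wedge \max D$. We call $p$ the \emph{root} of $D$.

\begin{definition}
The \emph{shape} of a singleton is $\bullet$. If $A$ and $B$ have shapes $\sigma$ and $\tau$, then $A * B$ has shape $(\sigma,\tau)$.
\end{definition}

Shapes are binary plane trees, so there are $c_n$ shapes for $n$-element sets. The two shapes of triples are $\sL = ((\bullet,\bullet),\bullet)$ and $\sR = (\bullet,(\bullet,\bullet))$. The shape of a subset of $D$ is determined by the shape of $D$ and the positions of the chosen points.

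A family of nonempty finite sets is \emph{unbounded} if it has members with arbitrarily large minimum. A property holds of all \emph{far} sets if it holds of all sets with sufficiently large minimum. A family is \emph{unavoidable} on an infinite set $X$ if every infinite $Y \subseteq X$ includes a member of it; the members included in $Y$ then form an unbounded family. If a coloring of $[X]^n$ has $k$ unavoidable color classes, then $\TS^n_k$ fails.

Say $A$ is \emph{covered} by $t > \max A$ if $h(t) < h(u)$ for all $u \in (\min A,\max A]$. In that case $A \cup B = A * B$ whenever $\min B \geq t$ and $h$ exceeds $h(t)$ on $(\min B,\max B]$. In particular this holds for all far $B$. Singletons are always covered. Moreover, for fixed $x$ the node $x \wedge y$ is eventually constant, and the right side of its final value $p$ is $[p,\infty)$.

\begin{lemma}\label{L:cover}
\
\begin{enumerate}
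\item The covered members of an unbounded $\Sigma^0_1$ family form an unbounded $\Sigma^0_1$ family.
\item If $\cA$ and $\cB$ are $\Sigma^0_1$ families unavoidable on $X$, then so is the family of sets $A * B$ with $A \in \cA$ and $B \in \cB$. In particular, every shape is unavoidable on $\N$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), suppose no member with minimum above $b$ is covered. Given $e$, search for such a member $A$ for which $h$ exceeds $e$ on $(\min A,\max A]$. Since $A$ is not covered, $e$ is a value of $h$ if and only if $e = h(t)$ for some $t \leq \max A$. So the range of $h$ exists by $\Delta^0_1$ comprehension, a contradiction. For (2), take a covered $A$ and then a far $B$ inside the given infinite set.
\end{proof}

\begin{statement}[$\SH^n$]
For every infinite $X$ and $f \colon [X]^n \to 2$, there is an infinite $H \subseteq X$ such that for $D \in [H]^n$ the color $f(D)$ depends only on the shape of $D$.
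\end{statement}

Shapes are a variant of the largeness graphs of~\cite{CP,Patey-like}, and $\SH^n$ is a version of Patey's maximal cone avoiding statement with the modulus fixed. The first two parts of the next lemma are essentially in those papers.

\begin{lemma}\label{L:basic}
Let $n \geq 2$.
\begin{enumerate}
\item If $2 \leq k \leq c_n$, then $\TS^n_k$ fails.
\item $\SH^n$ is equivalent to $\TS^n_{c_n+1}$.
\item $\SH^{n+1}$ implies $\SH^n$, and $\SH^3$ implies $\ISig_2$.
\item Assume $\SH^n$. Let $\cA$ be a set of $n$-element sets of shape $\sigma$ that is unavoidable on $X$. Then $X$ has an infinite subset all of whose subsets of shape $\sigma$ are in $\cA$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), color sets by their shapes. For (2), assume $\TS^n_{c_n+1}$ and color $D$ by its shape together with $f(D)$. Repeated applications leave at most $c_n$ of these colors. All shapes remain, so each occurs with just one value of $f$. Conversely, repeated applications of $\SH^n$ make a $(c_n+1)$-coloring depend only on the shape.

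For (3), apply $\SH^{n+1}$ to $D \mapsto f(D \setminus \{\min D\})$ to get $H$. For all far $B \subseteq H$ we have $\{\min H\} * B$, so a tail of $H$ works for $f$. Next, $\TS^3_3$ implies $\RT^2_{<\infty}$ by~\cite[Proposition 5.7]{DDHMS}, and $\RT^2_{<\infty}$ implies $\BSig_3$, hence $\ISig_2$, by~\cite[Section 11]{CJS}. For (4), apply $\SH^n$ to the characteristic function of $\cA$.
\end{proof}

An \emph{$\sL$-comb} is a finite set all of whose triples have shape $\sL$, and similarly for $\sR$. Along a comb $x_1 < \cdots < x_l$ the values $h(x_i \wedge x_{i+1})$ are monotone. It follows that any two nodes of a comb are the two nodes of one of its triples.

\begin{lemma}\label{L:combs}
Assume $\ISig_2$. For every infinite $Y$ and every $l \geq 1$, the $\sL$-combs of size $l$ in $Y$ form an unbounded family, and so do the $\sR$-combs.
\end{lemma}

\begin{proof}
Use $\Pi^0_2$ induction on $l$ and Lemma~\ref{L:cover}(1). An $\sL$-comb $T$ is extended to $T * \{z\}$, and an $\sR$-comb $T$ to $\{a\} * T$.
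\end{proof}

Say that $a$ \emph{frames} $A$ \emph{on the left} if $\{a\} * A$, and \emph{on the right} if $A * \{a\}$. In either case, let $J(A,a)$ be the side of the root of $A \cup \{a\}$ that contains $A$. Every nonempty finite subset of $J(A,a)$ is framed by $a$ with the same root. The next lemma will be used to find sets that are large compared with the left end of their side.

\begin{lemma}\label{L:frame}
Let $Y$ be infinite, and for $w \in \N$ let $\cA_w$ be an unbounded family of subsets of $Y$ that is $\Sigma^0_1$ uniformly in $w$. For each of the two directions, there are $w$, $A \in \cA_w$, and $a \in Y$ framing $A$ in that direction, with $\min J(A,a) \leq w$. Moreover, $\min (A \cup \{a\})$ can be taken arbitrarily large.
\end{lemma}

\begin{proof}
For the left, take any $a \in Y$, let $w$ be the final value of $a \wedge y$, and take a far $A \in \cA_w$. For the right, the sets $\{w\} \cup A$ with $A \in \cA_w$ and $w < \min A$ form an unbounded $\Sigma^0_1$ family. Take a covered one and a far $a \in Y$. Then $w \in J(A,a)$. For the last claim, pass to a tail of $Y$.
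\end{proof}

\section{The collapse of the exponent}\label{S:collapse}

In this section we prove Theorem~\ref{T:collapse}. The link between different exponents is the following local pigeonhole principle, in which no exponent appears.

\begin{statement}[$\LP$]
Let $X$ be infinite, let $g(i,u)$ be a bounded partial function with $\Sigma^0_1$ graph, and let $\beta \colon \N \to \N$ be nondecreasing. Then there is an infinite $H \subseteq X$ with the following property. If $J$ is a side of a node of $H$, if $i \leq \beta(\min J)$, and if $u,u'$ are two points or two nodes of $H \cap J$, then $g(i,u) = g(i,u')$ whenever both are defined.
\end{statement}

\begin{proposition}\label{P:elimination}
For each $n$, $\LP$ implies $\SH^n$, even for colorings with an arbitrary finite number of colors.
\end{proposition}

\begin{proof}
Let $f$ be a finite coloring of $[X]^n$. It suffices to make $f$ constant on the sets of one given shape $\tau$. Number the $2n-1$ vertices of $\tau$ in preorder: first the root, then the left subtree, then the right subtree. For $D$ of shape $\tau$, let $D_j \subseteq D$ be the set of points under the $j$th vertex. Let $v_j(D)$ be the only point of $D_j$ if this vertex is a leaf, and the root of $D_j$ otherwise.

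Call $Y \subseteq X$ \emph{$j$-good} if, for $D \subseteq Y$ of shape $\tau$, the color $f(D)$ is determined by $v_1(D),\ldots,v_j(D)$. The set $X$ is $(2n-1)$-good, and we want a $0$-good set. We show that every infinite $j$-good set $Y$, with $j \geq 1$, has an infinite $(j-1)$-good subset.

For $D \subseteq Y$ of shape $\tau$, let
\[
i(D) = \seq{h(v_1(D)),\ldots,h(v_{j-1}(D))} \quad\text{and}\quad g(i(D),v_j(D)) = f(D).
\]
As $h$ is injective and $Y$ is $j$-good, this defines a bounded partial function $g$ with $\Sigma^0_1$ graph. Let $\beta(w)$ be the largest code of a sequence of $j-1$ numbers below $\hat h(w)$, and take $H \subseteq Y$ as in $\LP$.

If $j = 1$, choose a node of $H$ whose right side $J$ is infinite. Then $H \cap J$ is $0$-good.

Suppose $j > 1$, and let $D,D' \subseteq H$ have shape $\tau$ and agree on $v_1,\ldots,v_{j-1}$. The parent of the $j$th vertex precedes it, so it is assigned the same node $p$ in $D$ and in $D'$. Both $D_j$ and $D'_j$ lie in the same side $J$ of $p$. Thus $v_j(D)$ and $v_j(D')$ are both points or both nodes of $H \cap J$. To conclude that $f(D) = f(D')$ we need only $i(D) \leq \beta(\min J)$.

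So let $v = v_l(D)$ with $l < j$. If the $l$th vertex is an ancestor of the $j$th, then $h(v) \leq h(p) < \hat h(\min J)$ by~\eqref{E:level}. Otherwise it lies in the left subtree of some vertex whose right subtree contains the $j$th vertex. Let $p'$ be the node assigned to that vertex, so that $v < p'$. Either $p' = p$ and $J$ is its right side, or else $p' < p$ and $h(p') < h(p)$, in which case no number below $p'$ belongs to a side of $p$. In both cases $v < \min J$, so again $h(v) < \hat h(\min J)$.
\end{proof}

\begin{proposition}\label{P:five}
$\SH^5$ implies $\LP$.
\end{proposition}

\begin{proof}
By Lemma~\ref{L:basic} we also have $\SH^4$ and $\ISig_2$. Fix $X$, $g$, and $\beta$, with the values of $g$ below $b$. Let $g_z(i,u)$ be $g(i,u)$ if this value is witnessed by stage $z$, and $b$ otherwise. For a side $J$, put
\[
\gamma_{J,z}(u) = \seq{g_z(i,u) : i \leq \beta(\min J)}.
\]
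This function takes at most $K(\min J)$ values, where $K(w) = (b+1)^{\beta(w)+1}$.

A \emph{test} is a set $(A \cup \{a\}) * \{z\}$ in which $A$ has two or three points and $a$ frames $A$. Let $J = J(A,a)$. The test is \emph{passed} if $\gamma_{J,z}$ agrees on the two points of $A$ when $|A| = 2$, or on the two nodes of $A$ when $|A| = 3$. Tests are the sets of six particular shapes, with four or five leaves, and the shape determines the roles of the points.

We claim that the passed tests of each of these shapes are unavoidable. Fix the shape and an infinite set $Y$. Consider combs in $Y$ of one kind, namely the kind whose triples have the shape prescribed for $A$ if $|A| = 3$. By Lemmas~\ref{L:combs} and~\ref{L:frame}, there is an unbounded family of sets $T \cup \{a\} \subseteq Y$ such that $T$ is a comb of this kind, $a$ frames $T$ in the prescribed direction, and
\[
|T| > K(\min J(T,a)) + 1.
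\]
The family of all such sets is $\Delta^0_1$, so one of them is covered, and we obtain a set $(T \cup \{a\}) * \{z\} \subseteq Y$. By the finite pigeonhole principle, $\gamma_{J(T,a),z}$ agrees on two points of $T$ and also on two nodes of $T$. These two points, or a triple of $T$ with these two nodes, give the required $A$.

By the claim and Lemma~\ref{L:basic}(4), there is an infinite $H \subseteq X$ in which every test is passed. Call a finite $F \subseteq H$ \emph{bad} if there are a side $J$ of a node of $F$, some $i \leq \beta(\min J)$, and two points or two nodes of $F \cap J$ at which $g(i,\cdot)$ has been given different values by stage $\max F$.

Suppose the bad sets form an unbounded family. Then we have $F * \{z\}$ for some bad $F$ and some $z \in H$. Let $J$ witness that $F$ is bad, and choose $a \in F$ on the opposite side of the same node. For every $A \subseteq F \cap J$ with two or three points, $(A \cup \{a\}) * \{z\}$ is a test with $J(A,a) = J$. Taking consecutive pairs and triples, we see that $\gamma_{J,z}$ is constant on the points of $F \cap J$ and constant on its nodes. This contradicts the choice of $J$.

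So some tail of $H$ has no bad subset. This tail satisfies the conclusion of $\LP$, since the points involved in a counterexample, together with one sufficiently large point, would form a bad set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:collapse}]
Part (1) follows from Lemma~\ref{L:basic}(2) and the two propositions.

For (2), suppose $\SH^5$ fails for a coloring $f$. Then there are a shape $\sigma$ and an infinite $X$ on which both values of $f$ are unavoidable among sets of shape $\sigma$; otherwise we could deal with the fourteen shapes one after another. Color $D \in [X]^n$ by its shape together with the set of vertices $j$ such that $D_j$ has shape $\sigma$ and $f(D_j) = 1$. Distinct subtrees of shape $\sigma$ are disjoint, so by Lemma~\ref{L:cover}(2) every shape with every choice of marked copies of $\sigma$ is unavoidable. There are $c_n$ choices with no marked copy. There are $(n-4)c_{n-4}$ choices with exactly one, as we see by contracting that copy to a leaf. So $\TS^n_k$ fails for the stated values of $k$.

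For (3), consider the statement given by $n$, $k$, and $W$. Each function $\chi$ from shapes with $n$ leaves to $k$ induces a coloring of the $n$-element sets of leaves of any finite binary plane tree. Suppose some $\chi$ and some tree give a member of $W$ in this way. If $\ACA$ fails, the coloring of each $D$ by $\chi$ of its shape is a counterexample to the statement, by Lemma~\ref{L:cover}(2). So the statement implies $\ACA$.

Suppose there are no such $\chi$ and tree. Then $W$ is avoided by every set on which the color depends only on the shape, and also by every homogeneous set, as $\chi$ may be constant. If $\ACA$ fails then $\TS^5_{15}$ provides an infinite set of the first kind, and otherwise $\ACA$ provides one of the second kind.
\end{proof}

Proposition~\ref{P:elimination} allows any number of colors. So $\TS^5_{15}$ also implies, for each $n$, the statement $\RT^n_{<\infty,c_n}$ of~\cite{CP}, that every finite coloring of $[\N]^n$ takes at most $c_n$ values on some infinite set.

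\section{Counting colors}\label{S:counting}

This section is devoted to the following result, which does not use Weak K\"onig's Lemma.

\begin{theorem}\label{T:lower}
For each $n \geq 4$, we have $\RCA \vdash \TS^n_{s_n} \rightarrow (\TS^3_3 + \DOM)$.
\end{theorem}

We derive $\SH^2$ (which is $\RT^2_2$), then $\SH^3$, and then $\DOM$. Each time, we show that a failure yields at least $s_n$ unavoidable colors.

The \emph{triangles} of a finite set are defined by recursion. A singleton has none. The triangles of $A * B$ are those of $A$, those of $B$, the triple $\{\min A,\max A,\min B\}$ of shape $\sL$ if $|A| \geq 2$, and the triple $\{\min A,\min B,\max B\}$ of shape $\sR$ if $|B| \geq 2$. A set of $r \geq 2$ points has $r-2$ triangles, whose positions depend only on its shape $\sigma$. Let $\ell(\sigma)$ be the number of them of shape $\sL$, which is the number of internal vertices of $\sigma$ that are left children. Then
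\begin{equation}\label{E:schroder}
s_n = \sum_{\sigma} 2^{\ell(\sigma)},
\end{equation}
where $\sigma$ ranges over the shapes with $n$ leaves. Indeed, each tree counted by $s_n$ arises in exactly one way from a binary tree by contracting some of the edges that lead to internal left children. By symmetry, \eqref{E:schroder} also holds with $\sR$ in place of $\sL$.

\subsection{Pairs and triples}

The first lemma combines shapes with the idea behind~\cite[Proposition 5.3]{DDHMS}.

\begin{lemma}\label{L:pairs}
If $\SH^2$ fails, then some coloring of $n$-element sets has $2^{n-1}c_n$ unavoidable colors.
\end{lemma}

\begin{proof}
Let $f \colon [X]^2 \to 2$ have no infinite homogeneous set. Given $D$, label each internal vertex of its shape by $f(\min A,\min B)$, where $A * B$ is the set of points under that vertex. We show by induction that every labeled shape is unavoidable on $X$. Let $\cA$ and $\cB$ be the families of sets realizing its two parts, let $c$ be the label of its root, and let $Y \subseteq X$ be infinite.

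By Lemma~\ref{L:cover}(1), we can enumerate members $A_0 < A_1 < \cdots$ of $\cA$ inside $Y$ such that $A_i$ is covered by some $t_i \leq \min A_{i+1}$. Inside $\{\min A_i : i \in \N\}$, enumerate members $B_0 < B_1 < \cdots$ of $\cB$. Choose them so far apart that if $l < l'$ and $\min B_l = \min A_i$, then $h$ exceeds $h(t_i)$ on $(\min B_{l'},\max B_{l'}]$. In this situation we have $A_i * B_{l'}$. The set $\{\min B_l : l \in \N\}$ is not homogeneous, so $f(\min B_l,\min B_{l'}) = c$ for some $l < l'$. The corresponding set $A_i * B_{l'}$ is as required.
\end{proof}

The next lemma is needed in three versions: for sets, for sets framed on the left, and for sets framed on the right. A framed set $(A,a)$ is said to lie in $Y$ if $A \cup \{a\} \subseteq Y$. Its size and shape are those of $A$, and the triangles of $A$ carry the same frame $a$. A \emph{pattern} is a shape together with a color for each of its triangles. So a coloring of (framed) triples assigns a pattern to each (framed) set.

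\begin{lemma}\label{L:substitution}
Fix one of the three versions. Assume $\SH^2$ in the unframed version and $\SH^3$ in the framed ones.
\begin{enumerate}
\item Let $\cA$ be a set of (framed) sets of size at least two that is unavoidable on $Y$. There is an infinite $Y' \subseteq Y$ such that each (framed) pair in $Y'$ consists of the endpoints of a member of $\cA$ lying in $Y$ (with the same frame).
\item Fix a coloring of the (framed) triples in $X$. Suppose a pattern gives each triangle a color that is unavoidable on $X$ among (framed) triples of the same shape as that triangle. Then the pattern is unavoidable on $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the (framed) pairs with the stated property form a set, since the search is bounded, and this set is unavoidable on $Y$. Pairs framed on the right are exactly the triples of shape $\sL$, and pairs framed on the left are those of shape $\sR$. So Lemma~\ref{L:basic}(4) applies.

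For (2) we use induction, omitting mention of the frame, which is unchanged when points are inserted between the endpoints. Patterns with at most two leaves are unavoidable by Lemma~\ref{L:cover}(2). Let a larger pattern have left and right parts $P$ and $Q$. Let $P^+$ be the pattern obtained by replacing $Q$ by a single leaf, keeping the color of the triangle of shape $\sL$ at the root if there is one.

First, $P^+$ is unavoidable. This is known if $P$ is a leaf. Otherwise, given an infinite $Y \subseteq X$, take $Y'$ as in (1) for $P$. Choose a triple $x < y < z$ in $Y'$ of shape $\sL$ and of the required color, and a set $A$ of pattern $P$ with endpoints $x,y$. Then $A * \{z\}$ has pattern $P^+$.

If $Q$ is a leaf we are done. Otherwise, apply (1) to both $P^+$ and $Q$, and in the resulting set choose a triple $x < y < z$ of shape $\sR$ and of the required color. Take $A * \{y\}$ of pattern $P^+$ with endpoints $x,y$, and $B$ of pattern $Q$ with endpoints $y,z$. As $x \wedge z = x \wedge y$, we have $A * B$, and this set has the given pattern.
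\end{proof}

\begin{lemma}\label{L:triples}
For $n \geq 3$, $\TS^n_{s_n}$ implies $\SH^3$.
\end{lemma}

\begin{proof}
By~\eqref{E:schroder} we have $s_n \leq 2^{n-1}c_n$, so Lemma~\ref{L:pairs} gives $\SH^2$. If $\SH^3$ fails for $f$, then on some infinite $X$ both values of $f$ are unavoidable for one of the shapes $\sL$ and $\sR$. Redefine $f$ to be $0$ on the other shape. By Lemma~\ref{L:substitution} and~\eqref{E:schroder}, there are $s_n$ unavoidable patterns with $n$ leaves, contradicting $\TS^n_{s_n}$.
\end{proof}

\subsection{Domination}

\begin{proof}[Proof of Theorem~\ref{T:lower}]
Assume $\TS^n_{s_n}$. By Lemma~\ref{L:triples} we have $\SH^3$, and hence $\TS^3_3$ and $\ISig_2$. Suppose $\DOM$ fails for $Z$. Let $Q_e$ be the set of stages at which the initial segment on which $\Phi^Z_e$ has converged gets longer. Call a pair $x < y$ \emph{$e$-quiet} if $Q_e \cap (x,y] = \emptyset$.

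For every infinite $Y = \{y_0 < y_1 < \cdots\}$ there is an $e$ such that
\begin{equation}\label{E:quiet}
\text{$Q_e$ is infinite and the $e$-quiet pairs in $Y$ form an unbounded family.}
\end{equation}
Otherwise, for each total $\Phi^Z_e$ the set $Q_e$ would meet almost every interval $(y_i,y_{i+1}]$. Then for all large $i$ the computation $\Phi^Z_e(i)$ would converge by stage $y_{2i}$, and so have value at most $y_{2i}$, contrary to the choice of $Z$.

Consider a triple $x < y < z$ framed by $a$, and let $p$ be the root of $\{a,x,y,z\}$. Give it color $0$ if for every $e < h(p)$ the pairs $\{x,y\}$ and $\{y,z\}$ are both $e$-quiet or both not $e$-quiet. Give it color $1$ otherwise. We claim that both colors are unavoidable, for each shape of the triple and each direction of the frame. Fix these and an infinite $Y$.

For color $0$, let $\cA_w$ consist of the triples in $Y$ of the given shape whose two consecutive pairs agree about $e$-quietness for all $e < \hat h(w)$. This family is unbounded, by the finite Ramsey theorem applied to a long comb from Lemma~\ref{L:combs}. Lemma~\ref{L:frame} and~\eqref{E:level} now give a framed triple of color $0$.

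For color $1$, take $e$ as in~\eqref{E:quiet}. The triples in $Y$ of the given shape in which exactly one consecutive pair is $e$-quiet form an unbounded family. For $\sL$, follow a covered $e$-quiet pair by a far point, and for $\sR$, follow a point by a far $e$-quiet pair. By Lemma~\ref{L:frame} we can frame such a triple so far out that $h(p) > e$. This proves the claim.

Now color each $n$-element set $A * B$ by the pattern of $A$, framed on the right by $\min B$, and the pattern of $B$, framed on the left by $\min A$. By the claim and Lemma~\ref{L:substitution}(2), every pattern is unavoidable with either frame. So is every pair of patterns with $n$ leaves in total. To see this, apply Lemma~\ref{L:substitution}(1) to both patterns and choose a set $\{x,y\} * \{z,w\}$ in the resulting infinite set. Fill in the pair $\{x,y\}$ framed by $z$, and the pair $\{z,w\}$ framed by $x$. If one of the patterns is a single leaf, use a single point on that side instead.

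There is one pattern with one leaf, and there are $2^{r-2}c_r$ patterns with $r \geq 2$ leaves. Using $c_n = \sum_{0<r<n} c_r c_{n-r}$, we find that the number of unavoidable colors is
\[
N_n = 2 \cdot 2^{n-3}c_{n-1} + 2^{n-4}(c_n - 2c_{n-1}) = 2^{n-4}(c_n + 2c_{n-1}).
\]
We have $N_5 = 48 \geq s_5$ and $N_6 = 280 \geq s_6$. Since $c_{r+1} \geq 3c_r$ for $r \geq 5$, we get $N_{n+1} \geq 6N_n$ for $n \geq 6$. On the other hand $s_{n+1} \leq 6s_n$, by the recurrence
\[
(n+1)s_{n+1} = 3(2n-1)s_n - (n-2)s_{n-1}
\]
(see~\cite{Stanley}). Hence $N_n \geq s_n$ for all $n \geq 5$, contradicting $\TS^n_{s_n}$.

For $n = 4$ we have $N_4 = 9$ and $s_4 = 11$. The sets $\{x,y\} * \{z,w\}$ have received a single color, and we split it into three. Take the least $e \leq x$ such that $\{y,z\}$ is not $e$-quiet but at least one of $\{x,y\}$ and $\{z,w\}$ is. Record whether the first, the second, or both are $e$-quiet, recording ``both'' if there is no such $e$.

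Given an infinite $Y$, let $e$ be least satisfying~\eqref{E:quiet}. It exists by $\ISig_2$, as~\eqref{E:quiet} is $\Pi^0_2$. For each $e' < e$, either all far pairs in $Y$ are $e'$-quiet or no far pair in $Y$ is, and $\BSig_2$ gives a common bound. In $Y$, both the $e$-quiet pairs and the other pairs form unbounded families. Choose a covered pair $\{x,y\}$ of either kind above this bound and above $e$. Then choose a pair $\{z,w\}$ of either kind, so far out that $\{x,y\} * \{z,w\}$ and $Q_e$ meets $(y,z]$. This realizes each of the three new colors in $Y$. So there are eleven unavoidable colors, contradicting $\TS^4_{11}$.
\end{proof}

\section{Weak K\"onig's Lemma and domination}\label{S:domination}

We now prove the converse of Theorem~\ref{T:lower} over $\WKL$, by giving a second derivation of $\LP$.

\begin{lemma}\label{L:growth}
Assume $\SH^3$. Let $\beta$ be nondecreasing, and let $d \colon [X]^2 \to \N$ take arbitrarily large values on every infinite subset of $X$. There is an infinite $H \subseteq X$ such that $d(x,y) > \beta(\min J)$ whenever $J$ is a side of a node of $H$ and $x < y$ are in $H \cap J$.
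\end{lemma}

\begin{proof}
By Lemma~\ref{L:frame}, the framed pairs $(A,a)$ with $d(A) > \beta(\min J(A,a))$ are unavoidable on $X$, in each direction. By Lemma~\ref{L:basic}(4), there is an infinite $H \subseteq X$ in which all framed pairs have this property. A pair in $H \cap J$ is framed by any point of $H$ on the opposite side.
\end{proof}

An infinite set has arbitrarily large nodes $p$ with right side $[p,\infty)$. So when $\beta$ is the identity, the lemma gives that for each $l$ we have $d > l$ on all far pairs in $H$.

The next lemma solves a sequence of instances of Ramsey's theorem for pairs with a single set, up to finite errors.

\begin{lemma}\label{L:almost}
Assume $\SH^3$ and $\DOM$. For every infinite $X$ and every sequence of colorings $f_i \colon [X]^2 \to b$, there is an infinite $H \subseteq X$ such that for each $l$ the colorings $f_0,\ldots,f_{l-1}$ are constant on the far pairs in $H$.
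\end{lemma}

\begin{proof}
Let $r_l(x,y) = \seq{f_i(x,y) : i < l}$, and order strings of equal length lexicographically. By $\SH^3$ we may shrink $X$ so that each of the statements
\[
r_y(x,y) \leq r_y(x,z) \qquad\text{and}\qquad r_z(x,z) \leq r_z(y,z)
\]
has a constant truth value on the triples $x < y < z$ of shape $\sR$. From now on $x,y,z$ range over $X$.

For fixed $x$, all far pairs $y < z$ give a triple of shape $\sR$. By the first statement, $r_l(x,y)$ is eventually monotone in $y$, so it has a limit $r_l(x)$. By the second, either for every $x$ we have $r_l(x) \leq r_l(y)$ for all far $y$, or for every $x$ we have the reverse inequality. The direction does not depend on $l$, and by reversing the order of the colors we may assume the former.

The condition $P(\sigma)$ that $\sigma \leq r_{|\sigma|}(x)$ for some $x$ is $\Sigma^0_2$. By $\ISig_2$, there is a greatest string $\rho_l$ of length $l$ satisfying it. Then $r_l(x) = \rho_l$ for all far $x$.

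As in Martin's theorem~\cite{Martin}, $\DOM$ makes $P$ a limit. Indeed, write $\neg P(\sigma)$ as $(\forall u)(\exists v)\,\varphi(\sigma,u,v)$ with $\varphi$ bounded, and let $F$ dominate all functions computable from the parameters of $\varphi$. Then the truth value of $(\forall u \leq t)(\exists v \leq F(t))\,\varphi(\sigma,u,v)$ converges to that of $\neg P(\sigma)$. Using $\BSig_2$, we obtain a function $(l,t) \mapsto \rho_{l,t}$ such that for each $l$ we have $\rho_{l,t} = \rho_l$ for all large $t$.

Let $d(x,y)$ be the greatest $l \leq x$ such that $r_{l'}(x,y) = \rho_{l',x}$ for all $l' \leq l$. For any $l$, we have $d(x,y) \geq l$ if $x$ is large and $y$ is large compared with $x$. So by Lemma~\ref{L:growth} there is an infinite $H \subseteq X$ such that, for each $l$, we have $d > l$ on all far pairs in $H$. On far pairs we then have $r_l(x,y) = \rho_{l,x} = \rho_l$.
\end{proof}

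\begin{proposition}\label{P:three}
Weak K\"onig's Lemma, $\SH^3$, and $\DOM$ together imply $\LP$.
\end{proposition}

\begin{proof}
Fix $X$, $g$, and $\beta$. Since $g$ is bounded, $\Sigma^0_1$ separation~\cite[Lemma IV.4.4]{Simpson} lets us extend it to a bounded total function. Apply Lemma~\ref{L:almost} to the colorings $f_i(x,y) = \seq{g(i,x),g(i,x \wedge y)}$ to get $Y \subseteq X$. For $x < y$ in $Y$, let $d(x,y)$ be the greatest $l \leq x$ such that for each $i < l$ the function $g(i,\cdot)$ is constant on the points of $Y \cap [x,y]$ and constant on its nodes. For each $l$ we have $d \geq l$ on all far pairs in $Y$. Take $H \subseteq Y$ as in Lemma~\ref{L:growth} for $d$ and $\beta$. Any two points or two nodes of $H \cap J$ are points or nodes of $Y \cap [x,y]$ for some $x < y$ in $H \cap J$, and $d(x,y) > \beta(\min J)$. So $H$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:plateau}]
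If $k \leq s_n$, then $\TS^n_k$ implies $\TS^3_3 + \DOM$ by Theorem~\ref{T:lower}. If $k > c_n$, the converse follows from Propositions~\ref{P:three} and~\ref{P:elimination} and Lemma~\ref{L:basic}(2).
\end{proof}

\section{Models for larger numbers of colors}\label{S:models}

We now leave $\RCA$ and argue in ordinary mathematics. The non-implications above the Schr\"oder numbers all come from the following result.

\begin{theorem}\label{T:models}
Let $q \geq 2$ and $\lambda \geq 1$. There is an $\omega$-model of $\WKL$ in which $\TS^n_k$ holds whenever $2 \leq n < q$ and $k > s_n$, and in which $\TS^q_k$ holds if and only if $k \geq s_q + \lambda$.
\end{theorem}

\subsection{A partition theorem for labeled trees}

Fix $q$ and $\lambda$. A \emph{labeling} of size $s$ is a function $\Gamma \colon [\{1,\ldots,s\}]^q \to \lambda$. Each subset of $\{1,\ldots,s\}$ induces a labeling through its increasing enumeration. We use the theorem of Ne\v{s}et\v{r}il and R\"odl~\cite{NR} and Abramson and Harrington~\cite{AH}, in the following form, obtained by applying it once for each labeling of size at most $r$.

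\begin{theorem}[Ne\v{s}et\v{r}il--R\"odl; Abramson--Harrington]\label{T:NR}
For every labeling $\Gamma$ and all $r,K$, there is a labeling $\Gamma'$, of some size $N$, with the following property. For each $K$-coloring of the subsets of $\{1,\ldots,N\}$ of size at most $r$, there is a set inducing $\Gamma$ within which the color of a subset depends only on the labeling it induces.
\end{theorem}

A \emph{tree} is a nonempty finite subset of $\omega$ with the following recursively defined structure. A singleton is a tree. If $s \geq 2$, if $T_1 < \cdots < T_s$ are trees, and if $\Gamma$ is a labeling of size $s$, then $\Gamma(T_1,\ldots,T_s)$ is a tree on $T_1 \cup \cdots \cup T_s$.

Each nonempty subset $D$ of a tree inherits a tree structure, and we call it a \emph{subtree}. If $D$ lies in one $T_i$, it inherits its structure from $T_i$. Otherwise its parts are the nonempty sets $D \cap T_i$, and its labeling is the one induced by the set of their indices. The \emph{type} of a tree is its class under order-preserving isomorphism. There are $s_n$ types of size $n$ for $n < q$. There are $s_q - 1 + \lambda$ types of size $q$, since a tree of size $q$ carries a label only when it has $q$ singleton parts. A coloring of subsets is \emph{canonical} on a subtree if there it depends only on the type.

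The next definition adapts the usual inductive description of barriers to trees.

\begin{definition}
\emph{Barriers} are families of trees, generated as follows.
\begin{enumerate}
\item For each $b$, the family $\{\{x\} : x \geq b\}$ is a barrier of rank $0$.
\item Let $\Gamma$ be a labeling of size $s \geq 2$, and let a barrier $\cB(E_1,\ldots,E_j)$ be given for every sequence of $j < s$ trees. Then the trees $\Gamma(E_1,\ldots,E_s)$ with $E_{j+1} \in \cB(E_1,\ldots,E_j)$ for all $j < s$ form a barrier $\cB$. Its rank is the least ordinal above the ranks of the given barriers.
\end{enumerate}
We regard each barrier as coming with its construction. A family of trees is \emph{large} if it includes a barrier and contains every tree that has one of its members as a subtree.
\end{definition}

By induction on rank, every barrier is unbounded. For each $b$, the trees of a given type with minimum at least $b$ form a barrier. If the families given in clause (2) are large, then the trees having a subtree of the displayed form again make up a large family. The case $s = 2$ shows that the intersection of two large families is large.

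\begin{proposition}\label{P:partition}
Let $\cL$ be large, $r \geq 0$, and $k \geq 1$. Then the following family is large: the trees $T$ such that every $k$-coloring of the nonempty subsets of $T$ of size at most $r$ is canonical on some subtree in $\cL$.
\end{proposition}

\begin{proof}
We use induction on $r$, the case $r = 0$ being trivial. By the induction hypothesis it is enough to treat colorings $f$ of the sets of size exactly $r$. Let $\chi$ range over the functions from types of size $r$ to $k$. A \emph{$\chi$-tree} for $f$ is a subtree in which every set of size $r$ has the color that $\chi$ assigns to its type. For a tuple $\vec\cB = \seq{\cB_\chi}_\chi$ of barriers, let $\cR(\vec\cB)$ be the family of trees $T$ such that every $f \colon [T]^r \to k$ has, for some $\chi$, a $\chi$-tree in $\cB_\chi$. It suffices to show that $\cR(\vec\cB)$ is always large. In the manner of the Erd\H{o}s--Szekeres proof of Ramsey's theorem, we use a second induction, on the tuple of ranks ordered coordinatewise.

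If all ranks are $0$, or if $r \geq 2$ and some rank is $0$, then all far singletons are in $\cR(\vec\cB)$. So suppose otherwise, and call $\chi$ \emph{active} if $\cB_\chi$ has positive rank. Some $\chi$ is active, and all are active if $r \geq 2$. For active $\chi$, let $\Gamma_\chi$ be the labeling used in the last step of the construction of $\cB_\chi$. Let $\Gamma$ be a labeling in which each $\Gamma_\chi$ is induced by some subset. A \emph{table} is a partial function to $k$ from sequences of types whose sizes add up to $r$. Let $K$ be the number of tables, and take $\Gamma'$ and $N$ as in Theorem~\ref{T:NR}.

\medskip
\noindent\emph{Construction.} Let $1 \leq i \leq N$, and let trees $T_1,\ldots,T_{i-1}$ be given. Consider the tuples obtained from $\vec\cB$ by replacing $\cB_\chi$, for one active $\chi$, by a barrier $\cB_\chi(E_1,\ldots,E_j)$ in which each $E_l$ is a subtree of one of $T_1,\ldots,T_{i-1}$. There are finitely many such tuples. By the second induction, the intersection $\cM_i$ of the corresponding families $\cR$ is large.

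A \emph{context} consists of a subset of $T_1 \cup \cdots \cup T_{i-1}$ and, for each $l$ with $i < l \leq N$, either a type of size less than $r$ or the symbol ``empty''. Let $k_i$ be the number of partial functions from contexts to $k$. Let $\cN_i$ be the large family given by the first induction for $\cM_i$, $r-1$, and $k_i$.

It remains to show that every tree $T = \Gamma'(T_1,\ldots,T_N)$ with $T_i \in \cN_i$ for all $i$ belongs to $\cR(\vec\cB)$.

\medskip
\noindent\emph{Verification.} Let $f \colon [T]^r \to k$. Call a set \emph{crossing} if it meets at least two of the $T_i$. For $i = N,\ldots,1$ in turn, we choose a subtree $T'_i \in \cM_i$ of $T_i$ so that the color of a crossing set
\[
D \subseteq T_1 \cup \cdots \cup T_{i-1} \cup T'_i \cup \cdots \cup T'_N
\]
depends only on $D \cap (T_1 \cup \cdots \cup T_{i-1})$ and on the types of the sets $D \cap T'_l$ for $l \geq i$, with ``empty'' allowed. Suppose this has been done above $i$. Then each nonempty $A \subseteq T_i$ of size less than $r$ determines a partial function on contexts, which gives the color of the crossing sets that have this context and meet $T_i$ in $A$. This is a $k_i$-coloring, and we let $T'_i \in \cM_i$ be a subtree on which it is canonical.

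Now each $I \subseteq \{1,\ldots,N\}$ with $2 \leq |I| \leq r$ has a table, which gives the color of a subset of $\bigcup_i T'_i$ meeting exactly the $T'_i$ with $i \in I$ in terms of the types of its parts. Choose a set $I_0$ inducing $\Gamma$ within which the table depends only on the induced labeling. Then there is an active $\chi$ that gives the colors of all crossing subsets of $\bigcup_{i \in I_0} T'_i$ in terms of their types. (If $r = 1$ there are no crossing sets, and any active $\chi$ will do.) Choose $i_1 < \cdots < i_s$ in $I_0$ inducing $\Gamma_\chi$.

We may assume that there is no $\chi'$-tree in $\cB_{\chi'}$ for any $\chi' \neq \chi$. By the definition of $\cM_i$, we can then successively choose $\chi$-trees $E_j \subseteq T'_{i_j}$ with $E_j \in \cB_\chi(E_1,\ldots,E_{j-1})$. The subtree $\Gamma_\chi(E_1,\ldots,E_s)$ is a $\chi$-tree in $\cB_\chi$.
\end{proof}

\subsection{The models}

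\begin{proof}[Proof of Theorem~\ref{T:models}]
The sets of our model will be pointwise limits of sets attached to finite trees. For each $r$ and $k$, view every $Z \in 2^\omega$ as a $k$-coloring of $[\omega]^r$, using a computable coding in which each value depends on a fixed finite set of bits. Fix also an enumeration $U^Z_0,U^Z_1,\ldots$ of nonempty subsets of $2^{<\omega}$ closed under initial segments. We require that whether $\sigma \in U^Z_e$ depends only on $Z \res |\sigma|$, and that each $\Pi^0_1(Z)$ class is the set of paths through some $U^Z_e$.

A \emph{record} is a tuple $(T,H,Z_0,\ldots,Z_d)$, where $T$ is a tree, $H$ is a subtree of $T$, each $Z_i$ is in $2^\omega$, and $Z_0$ codes the pairs $\seq{D,\tau}$ such that $D$ is a subtree of $T$ of type $\tau$. A \emph{condition} is a set of records, all with the same $d$, such that each large family contains the component $H$ of one of them.

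\medskip
\noindent\emph{Construction.} Start with the condition consisting of all records $(T,T,Z_0)$. Each of the following operations turns a condition into a condition.

(a) \emph{Given $i \leq d$ and $x$, keep only the records with one particular value of $Z_i(x)$.} One of the two values works, since large families are closed under intersection.

(b) \emph{Given a type $\tau$ and a number $b$, keep only the records in which $H$ has one particular tree $E$ as a subtree, where $E$ has type $\tau$ and $\min E \geq b$.} Suppose no $E$ works. For each $E$, choose a large family $\cL_E$ witnessing this. Fix a labeling $\Gamma$ of size two. The trees with a subtree $\Gamma(E,E')$, where $E$ is as above and $E' \in \cL_E$, form a large family. It contains no $H$ from our condition, which is a contradiction.

(c) \emph{Given $i \leq d$, $r$, and $k$, replace each record by all the records
\[
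(T,H',Z_0,\ldots,Z_d,H')
\]
such that $H'$ is a subtree of $H$ on which the $k$-coloring of $r$-element sets coded by $Z_i$ is canonical.} The result is a condition by Proposition~\ref{P:partition}.

(d) \emph{Given $i \leq d$ and $e$, add a component $Z_{d+1}$ to each record as follows.} With $Z = Z_0 \oplus \cdots \oplus Z_i$, let $Z_{d+1}$ be a path through $U^Z_e$ if there is one, and otherwise any extension of a longest string in $U^Z_e$.

Carry out an infinite sequence of these operations, in which each one is performed with each choice of parameters. By (a), for all $i$ and $x$ the records eventually agree on a value $Z^*_i(x)$. Let $\cS = \{Z^*_i : i \in \omega\}$.

\medskip
\noindent\emph{Verification.} Suppose $U^{Z^*}_e$ is infinite, where $Z^* = Z^*_0 \oplus \cdots \oplus Z^*_i$, and let $Z_j$ be the component added by (d) for $i$ and $e$. Fix $l$. At a late stage, every record has $Z \res l = Z^* \res l$ and $Z_j \res l = Z^*_j \res l$. For such a record $U^Z_e$ agrees with $U^{Z^*}_e$ up to length $l$, so it has a string of that length, and hence $Z^*_j \res l \in U^{Z^*}_e$. Thus every nonempty $\Pi^0_1$ class relative to a finite join of members of $\cS$ has a member in $\cS$. Applying this also to one-element classes, we see that $\cS$ is an $\omega$-model of $\WKL$.

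Let $X \in \cS$ be the set of $x$ such that $Z^*_0$ assigns a type to $\{x\}$. Each nonempty finite subset of $X$ is eventually a subtree of $T$ in every record, with the types recorded in $Z^*_0$. Let $f \in \cS$ be a finite coloring of $[\omega]^r$, coded by $Z^*_i$, and let $G \in \cS$ be the limit of the component added for it by (c). Then $G \subseteq X$, and $f$ is canonical on $G$, since each instance of this involves finitely many bits. The set $G$ includes every tree $E$ chosen by (b) at a later stage. So it is infinite and has subsets of every type. It follows that $\cS$ satisfies $\TS^r_k$ whenever $k$ exceeds the number of types of size $r$.

It remains to show that every infinite $Y \subseteq X$ in $\cS$ has a subset of each type $\tau$, since then the coloring of $[X]^q$ by types refutes $\TS^q_k$ for $k \leq s_q - 1 + \lambda$. Color a pair $x < y$ by whether $Y$ meets $[x,y]$, and take $G$ as above for this coloring. For some type $\pi$ of size two, $Y$ meets $[x,y]$ whenever $\{x,y\} \subseteq G$ has type $\pi$. Replace each leaf of $\tau$ by a copy of $\pi$, and find a set $\{x_1 < y_1 < \cdots < x_l < y_l\} \subseteq G$ of the resulting type. Choose $w_i \in Y \cap [x_i,y_i]$. In the tree on all of these points, the lowest vertex above $x_i$ and $y_i$ lies above $w_i$ and above no $x_j$ or $y_j$ with $j \neq i$. So $\{w_1,\ldots,w_l\}$ has the same type as $\{x_1,\ldots,x_l\}$, namely $\tau$.
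\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:classification}]
If (1) holds, then $\TS^n_k$ implies $\ACA$ by Lemma~\ref{L:basic}(1). If (3) holds, we merge colors. If (2) holds and $n \geq 4$, then $\TS^n_k$ implies $\TS^5_{15}$ by Theorems~\ref{T:lower} and~\ref{T:plateau}, and hence $\TS^m_j$ by Theorem~\ref{T:collapse}. For $n \leq 3$, each permitted instance of (2) is an instance of (1) or (3).

Suppose none of the three conditions holds, so that $k > c_n$. If $k \leq s_n$, then $j \leq c_m$, so $\TS^m_j$ implies $\ACA$. It therefore fails in the $\omega$-model of $\WKL + \TS^n_k$ given by cone avoidance~\cite{CP,JS}. So let $k > s_n$. If $m = n$, then $j < k$, and we use Theorem~\ref{T:models} with $q = n$ and $\lambda = k - s_n$. If $m > n$, we use it with $q = m$ and $\lambda = j$.
\end{proof}

\section{Questions}

Weak K\"onig's Lemma enters the proof of Theorem~\ref{T:plateau} at a single point, to make the function $g$ total in Proposition~\ref{P:three}. Proposition~\ref{P:five} avoids this at the cost of a fifth point.

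\begin{question}
Does $\TS^4_6$ imply $\TS^5_{15}$ over $\RCA$? For which $k \leq s_n$ is $\TS^n_k$ equivalent to $\TS^5_{15}$ over $\RCA$?
\end{question}

Theorem~\ref{T:classification} treats implications that keep or raise the exponent. Those that lower it seem to require finer counting arguments of the kind used in Section~\ref{S:counting}.

\begin{question}
Given $m < n$ and $j > s_m$, what is the largest $k$ such that $\TS^n_k$ implies $\TS^m_j$ over $\WKL$?
\end{question}

\end{document}
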